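# The size of the sync basin: a proof of the Gaussian law for the Kuramoto ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2006 Wiley, Strogatz and Girvan conjectured that, on a ring of identical Kuramoto oscillators, the basin of the $q$-twisted state has a volume that is Gaussian in $q$. We prove this for nearest-neighbour sine coupling. We obtain a local limit theorem, the sharp Gaussian exponent for all $q=o(n)$, and two-sided Gaussian bounds for $|q|\le(1/4-\varepsilon)n$. We also show that the time needed for all phase differences to enter $(-\pi/2,\pi/2)$ has order $(\log n)^2$, rather than the predicted $\log n$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and consider
$$\dot\theta_j=\sin(\theta_{j+1}-\theta_j)+\sin(\theta_{j-1}-\theta_j),\qquad j\in\mathbb Z/n\mathbb Z. \tag{1}$$
The stable equilibria are the twisted states $\theta_j=2\pi qj/n+\text{const}$, with $q\in\mathbb Z$ and $|q|<n/4$. Let $\mu_n(q)$ be the probability that a uniformly random point of $\mathbb T^n$ flows to a $q$-twisted state. Put
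$$\eta_j=\theta_{j+1}-\theta_j,\qquad T_j=\inf\{t\ge0:\cos\eta_j(t)>0\}.$$

### Previous results

Wiley, Strogatz and Girvan [11] conjectured, from simulations and a heuristic, that $\mu_n(q)\propto e^{-kq^2}$ with width of order $\sqrt n$. Delabays, Tyloo and Jacquod [2] reported $e^{-k|q|}$ instead. Zhang and Strogatz [12] gave further numerical support for the Gaussian law.

The best analytical result for (1) is due to Groisman, De Vita, Fernández Bonder and Zhang [6]. They showed that $\cos\eta_j>0$ persists once it holds. They then derived Gaussian scaling from the assertion that $T_j$ has an exponential tail, so that $\max_jT_j=O(\log n)$. That assertion was not proved, and the derivation is described as "partially rigorous" in [5].

Groisman [5] proved the Gaussian law for $q=O(\sqrt n)$ when the sine is replaced by a coupling that is strictly increasing on $(-\pi,\pi)$. Such a coupling conserves the winding number, so the problem reduces to a sum of independent variables. The sine does not conserve it. To my knowledge, even a central limit theorem for the final winding number of (1) was open.

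### New results

Throughout, $C$ and $\gamma$ denote positive constants that may change from line to line.

**Theorem 1.** There is a constant $\sigma>0$ such that the following hold as $n\to\infty$.

(a) Uniformly for $|q|\le n^{0.51}$,
$$\mu_n(q)=\frac{1+O(n^{-1/10})}{\sqrt{2\pi\sigma^2n}}\exp\Big(-\frac{q^2}{2\sigma^2n}\Big).$$

(b) For every sequence $q=o(n)$,
$$\mu_n(q)=\frac{1+o(1)}{\sqrt{2\pi\sigma^2n}}\exp\Big(-(1+o(1))\frac{q^2}{2\sigma^2n}\Big).$$

(c) For every $\varepsilon>0$ there are $C,\gamma>0$ such that, for large $n$ and all $|q|\le(1/4-\varepsilon)n$,
$$\gamma n^{-1/2}e^{-Cq^2/n}\le\mu_n(q)\le Cn^{-1/2}e^{-\gamma q^2/n}.$$

In particular, the sync basin has volume $\mu_n(0)\sim(2\pi\sigma^2n)^{-1/2}$.

**Theorem 2.** For $1\le t\le n/100$,
$$e^{-C\sqrt t}\le\mathbb P(T_j>t)\le Ce^{-\gamma\sqrt t}.$$
With probability tending to one, $\gamma(\log n)^2\le\max_jT_j\le C(\log n)^2$.

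So the exponential tail and logarithmic entrance time proposed in [6] fail asymptotically, although the Gaussian conclusion is correct. The configurations used for our lower bound are far too rare to appear in simulations.

The constant $\sigma^2$ is given by the convergent series (10); I do not evaluate it in closed form. Longer coupling ranges, which were also simulated in [11], are not treated here.

### Method

The starting point is an idea from the study of noise-induced transitions by Berglund, Medvedev and Simpson [1]. They organise equilibria by the set of edges with $\cos\eta_j<0$. The relevant saddles between twisted states have exactly one such edge. This edge acts as a rank-one perturbation of the Laplacian and creates one localised unstable direction, whose normalised rate tends to $4/3$ as $n\to\infty$.

We carry this idea away from equilibrium. Along generic trajectories, each edge with negative cosine contributes one expanding direction, with a lower bound on the expansion that does not depend on $n$ (Section 3). Trajectories on which such an edge survives for long therefore occupy little volume (Section 4). This makes the final winding number a sum of almost local terms, to which we apply Fourier analysis and exponential tilting (Sections 6 and 7). The general plan of combining fast stabilisation with locality is that of [6].

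We often use McDiarmid's inequality [8]. It says that if $f$ is a function of independent variables, and changing the $i$-th variable changes $f$ by at most $d_i$, then $\mathbb P(f-\mathbb Ef\ge y)\le\exp(-2y^2/\sum d_i^2)$.

## 2. Edge dynamics

Write $\Delta f_i=f_{i+1}-2f_i+f_{i-1}$. The phase differences satisfy
$$\dot\eta=\Delta\sin\eta. \tag{2}$$
This is a lattice forward–backward diffusion, of the kind studied in [7]. We consider (2) on rings of any number $N\ge3$ of edges, with no constraint on $\sum\eta_i$.

Put $c_i=\cos\eta_i$ and $v_i=\sin\eta_i-\sin\eta_{i-1}$. Expanding $\Delta(\sin^2\eta)$ gives
$$2\dot c_i=\Delta(c^2)_i+v_i^2+v_{i+1}^2. \tag{3}$$
Hence $\dot c_i\ge-c_i^2$, and $c_i(t)\exp\int_0^tc_i$ is nondecreasing. Call an edge *good* if $c_i>0$ and *bad* otherwise. We recover the fact from [6] that good edges stay good.

If edge $j$ eventually becomes good, lift $\eta_j(\cdot)$ to $\mathbb R$ so that it ends in $(-\pi/2,\pi/2)$. Let $2\pi X_j$ be the initial value of this lift. The lift cannot visit another good interval, so $|X_j|\le3/4$. For (1) and $|q|<n/4$,
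$$\text{the basin of the $q$-twisted state is }\Big\{\text{all }T_j<\infty,\ \sum_jX_j=q\Big\}. \tag{4}$$
Indeed, the sum of the lifts is conserved. Once all edges are good, the maximum principle keeps them in a compact subinterval of $(-\pi/2,\pi/2)$, on which $\sin'\ge\delta>0$. Then
$$\frac d{dt}\sum_i(\eta_i-\bar\eta)^2\le-2\delta\sum_i(\eta_{i+1}-\eta_i)^2,$$
where $\bar\eta$ is the mean. So $\eta$ converges exponentially to $\bar\eta$, and $\theta$ converges too. Conversely, convergence to a stable twisted state makes every edge good.

### A radius that determines $X_j$

Set $R_j=0$ if edge $j$ is initially good. Otherwise, for each $m\ge1$, close the edges $j-m,\dots,j+m$ into a ring and solve (2) there with the given initial data. Let $R_j$ be the least $m$ for which this solution has $c_j(u)>e^{-m}$ at some time $u\le m/30$, with $R_j=\infty$ if there is none. The event $\{R_j\le m\}$ depends only on the initial data within distance $m$ of $j$.

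**Lemma 3.** Let $m\ge1$, and consider any ring with at least $2m+1$ edges.

(i) If $R_j\le m$, then edge $j$ is good at time $m/30$. Moreover, $X_j$ is determined by the initial data within distance $R_j$ of $j$, by a rule that does not depend on the ring.

(ii) If $R_j>m$, then $c_j(u)\le2e^{-m}$ for all $u\le m/30$.

*Proof.* Compare two solutions, possibly on different rings, whose lifts initially agree within distance $m$ of $j$. Let $d_k(u)$ be their largest difference within distance $k$ of $j$. Then $d_m(u)\le8u$, and $d_k(u)\le4\int_0^ud_{k+1}$ for $k<m$. For $u\le m/30$ this gives
$$d_0(u)\le\frac{2(4u)^{m+1}}{(m+1)!}\le2(4e/30)^{m+1}\le e^{-m}.$$
This proves (ii). Part (i) is clear if $R_j=0$. Otherwise apply the estimate with radius $R_j$. At the time $u$ in the definition of $R_j$, the two lifts lie in the same component of $\{\cos>0\}$, and they stay there. ∎

We write $\mathbb P$ both for the uniform law of the phases in (1) and for the law of an i.i.d. uniform sequence $(\eta_i(0))_{i\in\mathbb Z}$. This is consistent, because any $n-1$ edges of (1) are initially i.i.d. uniform.

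## 3. Each bad edge expands volume

Fix a ring and a time $t>0$. Put
$$\tau_i=\min(T_i,t),\qquad A_i(t)=\int_0^t\max(-c_i(u),0)\,du.$$

**Proposition 4.** Let $B$ be a set of edges. For almost every choice of good initial values outside $B$,
$$\int_{(\pi/2,3\pi/2)^B}\ \prod_{i\in B}\frac{e^{A_i(t)/2}}{(1+\tau_i)^3}\,dz\le300^{|B|},\qquad\text{where }z=(\eta_i(0))_{i\in B}.$$

*Proof.* **Step 1: exit coordinates.** Discard the initial conditions for which some $c_i$ vanishes at time $0$ or $t$, or two of the $c_i$ vanish simultaneously during $[0,t]$. They form a closed null set, being a finite union of smooth images of compact $(N-1)$-dimensional manifolds with boundary. By Fubini's theorem, we may assume that the discarded $z$ form a null set.

For the remaining data, (3) shows that $\dot c_i>0$ at any zero of $c_i$ in $[0,t]$. Each $i\in B$ therefore has one of three types:

- it exits $(\pi/2,3\pi/2)$ transversally through $\pi/2$, at time $\tau_i<t$;
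- it exits transversally through $3\pi/2$, at time $\tau_i<t$;
- it survives until time $t$.

Define $\Psi_i(z)=\tau_i$ for an exiting edge and $\Psi_i(z)=\eta_i(t)$ for a survivor. Each assignment of types defines an open set of $z$ on which $\Psi$ is smooth.

**Step 2: a cone inequality.** Fix a trajectory. Let $e_i(u)=1$ if edge $i$ is good at time $u$, and $e_i(u)=-1$ otherwise. Suppose that a $C^1$ function $\xi$ satisfies:

- $\dot\xi=\Delta w$, where $\operatorname{sgn}w_i=e_i\operatorname{sgn}\xi_i$ except at exit times;
- $\xi_i(0)=0$ for $i\notin B$;
- $\xi_i(\tau_i)=0$ for every $i\in B$ that exits before time $u$.

We claim that
$$\|\xi(0)\|_1+\sum_{i\text{ good at }u}|\xi_i(u)|\le\sum_{i\text{ bad at }u}|\xi_i(u)|. \tag{5}$$
This is a signed version of the classical $L^1$ contraction for nonlinear diffusion. The function $\Phi=\sum_ie_i|\xi_i|$ is absolutely continuous on $[0,u]$, because $\xi_i$ vanishes when $e_i$ jumps. Almost everywhere,
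$$\dot\Phi=\sum_i\operatorname{sgn}(w_i)\,\Delta w_i=-\sum_i(\operatorname{sgn}w_{i+1}-\operatorname{sgn}w_i)(w_{i+1}-w_i)\le0.$$
Since $\Phi(0)=-\|\xi(0)\|_1$, inequality (5) follows.

**Step 3: injectivity.** Suppose that two solutions $\eta,\eta'$ have the same types and the same value of $\Psi$. Then $\eta_i$ and $\eta_i'$ always lie in the same monotonicity interval of the sine. Apply (5) at time $t$ with $\xi=\eta-\eta'$ and $w=\sin\eta-\sin\eta'$. The right side is zero, so $\xi(0)=0$. Thus $\Psi$ is injective for each assignment of types.

**Step 4: the Jacobian.** Consider the variational equation $\dot\xi=\Delta(c\xi)$ with $\xi(0)$ supported in $B$. Define a linear map on $\mathbb R^B$ by
$$J(u)\xi(0)=\big(\xi_i(\min(u,\tau_i))\big)_{i\in B}.$$
Then $J(0)$ is the identity, and (5) shows that every $J(u)$ is invertible. For an exiting edge, $d\tau_i=-\xi_i(\tau_i)/\dot\eta_i(\tau_i)$. Since $|\dot\eta_i|\le4$,
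$$|\det D\Psi|\ge4^{-|B|}|\det J(t)|.$$

Between exit times, $\frac d{du}\log|\det J|=\operatorname{tr}(\dot JJ^{-1})$. The $i$-th diagonal entry vanishes if $\tau_i<u$. If $\tau_i>u$, it equals $\dot\xi_i(u)$, where $\xi$ is the solution for which $J(u)\xi(0)$ is the $i$-th unit vector. This solution has $\xi_i(u)=1$, and (5) gives $\sum_{j\ne i}|\xi_j(u)|\le1$. Hence
$$\frac d{du}\log|\det J|\ge\sum_{i\in B:\ \tau_i>u}\big(2|c_i|-\max(|c_{i-1}|,|c_{i+1}|)\big). \tag{6}$$

A summand can be negative, but (3) controls its integral. Fix $i\in B$ and set
$$\epsilon=\frac1{1+\tau_i},\qquad h_j=\sqrt{c_j^2+\epsilon^2},\qquad H=\max(h_{i-1},h_{i+1}).$$
By (3),
$$2\dot c_i\ge\Delta(h^2)_i\ge H^2-2h_i^2\ge2Hh_i-3h_i^2.$$
So $H\le\frac32h_i+\dot c_i/h_i$, and the $i$-th summand in (6) is at least
$$\tfrac12|c_i|-\tfrac32\epsilon-\frac d{du}\operatorname{arsinh}(c_i/\epsilon).$$
On $[0,\tau_i]$ we have $-1\le c_i\le0$. Also $\operatorname{arsinh}(1/\epsilon)\le\log(3/\epsilon)$. Integrating gives
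$$|\det D\Psi|\ge\prod_{i\in B}\frac{e^{A_i(t)/2}}{12e^{3/2}(1+\tau_i)}.$$

**Step 5: change of variables.** The integrand in the proposition is at most
$$(12e^{3/2})^{|B|}\,|\det D\Psi|\prod_{i\in B}(1+\tau_i)^{-2}.$$
Change variables to $\Psi$ and sum over types. For each edge, each exit type contributes at most $\int_0^\infty(1+\tau)^{-2}d\tau=1$, and survival contributes at most $\pi$. Finally, $12e^{3/2}(2+\pi)<300$. ∎

## 4. The tail of $R_j$

For a finite interval $I\subset\mathbb Z$, possibly empty, let $\mathbb P_I$ be $\mathbb P$ conditioned on all edges of $I$ being initially good. All constants below are independent of $I$.

The expansion in Proposition 4 is weak when $c_0$ stays near zero. We first show that this is unlikely.

**Lemma 5.** There is $\alpha>0$ with the following property. For all large $m$ there is an event $D_m$, depending only on $(\eta_i(0))_{|i|\le\sqrt m}$, with $\mathbb P_I(D_m)\le e^{-\gamma\sqrt m}$. Outside $D_m$, in every ring with at least $2m+1$ edges,
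$$R_0>m\quad\Longrightarrow\quad A_0(m/30)\ge\alpha m.$$

*Proof.* Put $t=m/30$, $\kappa=1/48$ and $L=\lfloor\kappa\sqrt t/9\rfloor$. Let $p_i=\max(L-|i|,0)$, so that $\sum p_i=L^2$. Define
$$g_i=2c_i(0)+\frac{|v_i(0)|^3}{24},\qquad D_m=\Big\{\sum_ip_ig_i<\kappa L^2\Big\}.$$
Conditioning on goodness does not change the law of the sines, so $\mathbb E_Iv_i(0)^2=1$. Also $\mathbb E_Ic_i(0)\ge0$. Hence $\mathbb E_Ig_i\ge2\kappa$. Each of the $O(L)$ relevant coordinates changes the sum by $O(L)$, so McDiarmid's inequality gives $\mathbb P_I(D_m)\le e^{-\gamma L}$.

Let $b_i(u)=\int_0^uc_i^2$. Since $|\dot v_i|\le8$, we have $\int_0^1v_i^2\ge|v_i(0)|^3/24$. Integrating (3) therefore gives
$$\Delta b_i(u)\le4\quad(u\ge0),\qquad\Delta b_i(u)\le2c_i(u)-g_i\quad(u\ge1). \tag{7}$$
We use the identity $b_k+b_{-k}-2b_0=\sum_{|i|<k}(k-|i|)\Delta b_i$.

Work outside $D_m$, and suppose that $b_0(t)<\kappa L^2/4$. The first inequality in (7) gives $b_i(t)\le5L^2$ for $|i|\le L$. The second gives
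$$2\sum_ip_ic_i(u)\ge\kappa L^2-2b_0(u)\ge\kappa L^2/2\qquad(1\le u\le t).$$
By Cauchy–Schwarz, $\sum_ip_ic_i(u)^2\ge\kappa^2L^2/16$ for these $u$. Integrating, we get $(t-1)\kappa^2L^2/16\le5L^4$. This contradicts $t\ge81L^2/\kappa^2$.

Thus $b_0(t)\ge\kappa L^2/4\ge2\alpha m$ for a suitable $\alpha>0$. If $R_0>m$, Lemma 3(ii) gives $b_0(t)\le A_0(t)+4te^{-2m}$, and the claim follows. ∎

Proposition 4 loses a factor for each bad edge, so it does not directly give a tail bound that is uniform in the ring size. We use it twice. The first use gives a weak bound by averaging over edges.

**Lemma 6.** We have $\mathbb ER_0<\infty$. In particular, $\ell\,\mathbb P(R_0>\ell)\to0$ as $\ell\to\infty$.

*Proof.* Take a ring of $N=2m+1$ i.i.d. uniform edges and put $t=m/30$. Summing Proposition 4 over the initial bad set gives
$$\mathbb E\prod_i\frac{e^{A_i(t)/2}}{(1+\tau_i)^3}\le\Big(\frac{\pi+300}{2\pi}\Big)^N\le50^N.$$
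Let $a=\mathbb E\min(R_0,m)$. By Lemma 3, $\mathbb E\tau_0\le a$. Jensen's inequality and rotation invariance give
$$\mathbb EA_0(t)\le2\log50+6\log(1+a).$$
On the other hand, Lemma 5 applied at the radii $k<m$ gives
$$a=\sum_{k=0}^{m-1}\mathbb P(R_0>k)\le C+\sum_{k\ge1}\mathbb P(A_0(t)\ge\alpha k)\le C+\mathbb EA_0(t)/\alpha.$$
So $a\le C+C\log(1+a)$, and $a$ is bounded uniformly in $m$. ∎

The second use of Proposition 4 starts at a time when few bad edges remain. Put $\ell=\lceil\log m\rceil$ and $\beta=\alpha/100$. Define
$$Z_m=\#\{i:|i|\le m-\ell,\ R_i>\ell\},\qquad F_m=\{R_0>m,\ Z_m\le\beta m/\ell\}\setminus D_m.$$
Both depend only on the edges $-m,\dots,m$, and
$$\{R_0>m\}\subset D_m\cup F_m\cup\{Z_m>\beta m/\ell\}. \tag{8}$$

**Lemma 7.** For large $m$, $\mathbb P_I(F_m)\le e^{-\alpha m/4}$.

*Proof.* Work on the ring formed by the edges $-m,\dots,m$. For $i\in I$, replace the initial law of $\eta_i$ by the density proportional to $\exp(-m\operatorname{dist}(\eta_i,[-\pi/2,\pi/2]))$. Call the resulting product density $\rho_0$. The density of $\mathbb P_I$ is at most $(1+2/(\pi m))^{2m+1}\rho_0\le e^2\rho_0$. The function $\log\rho_0$ is $m$-Lipschitz for $\|\cdot\|_1$.

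Let $\phi_s$ be the flow of (2), which is $e^{4|s|}$-Lipschitz for $\|\cdot\|_1$. By Liouville's formula, the density at time $u=\ell/30$ satisfies
$$\log\rho_u(\eta)=\log\rho_0(\phi_{-u}\eta)+2\int_0^u\sum_i\cos\big((\phi_{-s}\eta)_i\big)\,ds.$$
So $\log\rho_u$ has Lipschitz constant at most $(m+1)e^{4u}\le m^2$. Since $\int_{-\pi}^\pi e^{-m^2|y|}dy\ge m^{-2}$, the conditional density of the coordinates in any set $B$, given all the others, is at most $m^{2|B|}$.

On $F_m$, Lemma 3 shows that the bad set $B$ at time $u$ has size at most $Z_m+2\ell$. For large $m$ this is at most $k=\lfloor2\beta m/\ell\rfloor$. By Lemma 5, $A_0(m/30)-A_0(u)\ge\alpha m-u>0$, which also forces $0\in B$.

There are at most $(2m+2)^k$ possible sets $B$. For each of them, condition on the other coordinates at time $u$. Apply Proposition 4 from time $u$ onward, together with Markov's inequality. This gives
$$\mathbb P_I(F_m)\le e^2\Big[(2m+2)\cdot m^2\cdot300(1+m/30)^3\Big]^ke^{-(\alpha m-u)/2}.$$
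For large $m$ the bracket is at most $m^7$, and $m^{7k}\le e^{14\beta m}=e^{0.14\alpha m}$. ∎

For Theorem 1(b) we also need a tail bound under slightly tilted laws. Put
$$m_*=\lfloor n^{1/20}\rfloor,$$
and let $M_0$ be a large constant. Call a law $\nu$ of the initial phases *admissible* if, for some integer $M\in[M_0,m_*]$:

- the vertices are partitioned into arcs, called blocks, with lengths in $[M,2M]$;
- the phase vectors of different blocks are independent;
- each block has a density with values in $[1/2,2]$ relative to the uniform law.

For large $n$ the uniform law is admissible.

**Proposition 8.** (i) For all $I$, $j$ and $m$, we have $\mathbb P_I(R_j>m)\le Ce^{-\gamma\sqrt m}$.

(ii) There is $m_0$ such that, if $M_0$ is large enough, every admissible $\nu$ satisfies $\nu(R_j>m)\le\exp(-m^{1/4})$ for all $j$ and all $m_0\le m\le n/10$.

*Proof.* Both classes of laws are invariant under translation, so take $j=0$.

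(i) Edges in $I$ have $R_i=0$. For edges at distance more than $\ell$ from $I$, the event $\{R_i>\ell\}$ is unaffected by the conditioning. By Lemma 6,
$$\mathbb E_IZ_m\le(2m+1)\mathbb P(R_0>\ell)+2\ell=o(m/\ell).$$
One coordinate changes $Z_m$ by at most $2\ell+1$. So $\mathbb P_I(Z_m>\beta m/\ell)\le e^{-\gamma m/\ell^4}$ for large $m$. Now use (8) and Lemmas 5 and 7.

(ii) An event $E$ depending on $w<n$ consecutive edges satisfies
$$\nu(E)\le2^{w/M+2}\,\mathbb P(E). \tag{9}$$
If $m\le M^{3/2}$, then (9) and (i) give $\nu(R_0>m)\le C4^{m^{1/3}}e^{-\gamma\sqrt m}$. This is at most $\exp(-m^{1/4})$ for $m\ge m_0$, where $m_0$ does not depend on $M_0$.

For $m>M^{3/2}$, use induction on $m$. If $M_0$ is large, then $m_0\le\ell<m$, and
$$\mathbb E_\nu Z_m\le(2m+1)\exp(-\ell^{1/4})\le\beta m/(2\ell).$$
The variable $Z_m$ depends on $O(m/M)$ blocks, each of which changes it by $O(M\ell)$. Hence
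$$\nu(Z_m>\beta m/\ell)\le e^{-\gamma m/(M\ell^4)}\le e^{-\gamma m^{1/3}/\ell^4}.$$
For large $M_0$, (9) and Lemmas 5 and 7 give $\nu(D_m\cup F_m)\le Ce^{-\gamma\sqrt m}$. Here we use that $D_m$ involves only $O(\sqrt m)$ edges. By (8), the induction closes once $M_0$ is large. ∎

## 5. Proof of Theorem 2

The upper tail bound follows from Lemma 3 and Proposition 8(i), with $m=\lfloor30t\rfloor$. A union bound then gives $\max_jT_j\le C(\log n)^2$ with probability tending to one.

For the lower bound, put $y_i=\pi/2-\eta_i$ and $f(y)=1-\cos y$. Then $\dot y=\Delta f(y)$ and $c_i=\sin y_i$. Near $y=0$ this is a discrete porous medium equation. We use the quadratic barrier familiar from its waiting-time phenomenon [10].

Set
$$a_0=\frac1{100t},\qquad a(u)=a_0(1+u/t),\qquad w_i(u)=a(u)(i^2+1).$$
Let $L$ be the largest integer with $w_L(0)\le\pi$. Then $10\sqrt t\le L\le18\sqrt t$ and $2L+3<n$. Consider the event
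$$-0.6a_0\le y_0(0)\le-0.4a_0,\qquad0<y_i(0)<w_i(0)\quad(1\le|i|\le L).$$
Its probability is at least
$$\frac{a_0}{10\pi}\prod_{i=1}^L\Big(\frac{a_0i^2}{2\pi}\Big)^2\ge\frac{a_0}{10\pi}\Big(\frac{a_0L^2}{2\pi e^2}\Big)^{2L}\ge e^{-C\sqrt t}.$$

We claim that on this event $|y_i(u)|<w_i(u)$ for all $|i|\le L$ and $u\le t$. Let $\bar f(y)=f(\min(y,\pi))$ for $y\ge0$. Up to a first time of failure, $f(y_i)\le\bar f(w_i)$ for $|i|\le L+1$. For $|i|=L+1$ this holds because $\bar f(w_i)=2$.

Up to that time, $|\dot y_0|\le w_1^2\le16a_0^2$. So $y_0$ moves by at most $0.16a_0$ and stays in $(-a_0,0)$. The failure therefore cannot occur at $i=0$.

For $1\le|i|\le L$ the edge stays good. A failure would thus mean $y_i=w_i<\pi$ and $\dot y_i\ge\dot w_i$. The function $\bar f$ is $C^{1,1}$, with $\bar f'(y)\le y$ and $\bar f''\le1$. Hence the second derivative of $x\mapsto\bar f(a(x^2+1))$ is at most $a^2(6x^2+2)$. It follows that
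$$\dot y_i\le\Delta\bar f(w)_i\le a^2(6i^2+3)\le24a_0^2(i^2+1)<100a_0^2(i^2+1)=\dot w_i.$$
This contradiction proves the claim. It also shows that $y_0\in(-a_0,0)$ on $[0,t]$, so $T_0>t$.

Finally, take $t=\delta(\log n)^2$ with $\delta$ so small that the event has probability at least $n^{-1/2}$. There are at least $\gamma n/\log n$ translates of it with disjoint supports that avoid one fixed edge. They are independent, so one of them occurs with probability tending to one. ∎

## 6. The local limit theorem

### Truncation

Put $Y_j^r=X_j$ if $R_j\le r$. Otherwise let $2\pi Y_j^r$ be the representative of $\eta_j(0)$ in $(-\pi,\pi]$. Then $Y_j^r$ depends only on the edges within distance $r$ of $j$. Whenever $X_j$ is defined, $|X_j-Y_j^r|\le\mathbf 1_{\{R_j>r\}}$. The symmetry $\eta\mapsto-\eta$ gives $\mathbb EY_j^r=0$. On the ring (1), the sum $S_r=\sum_jY_j^r$ is an integer.

For i.i.d. data on $\mathbb Z$, every $R_j$ is almost surely finite, so Lemma 3 defines $X_j$. Set
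$$\sigma^2=\sum_{j\in\mathbb Z}\mathbb E[X_0X_j],\qquad\sigma_r^2=\sum_{|j|\le2r}\mathbb E[Y_0^rY_j^r]. \tag{10}$$
We have $|\mathbb E[X_0X_j]-\mathbb E[Y_0^rY_j^r]|\le2\mathbb P(R_0>r)$, and $\mathbb E[Y_0^rY_j^r]=0$ for $|j|>2r$. By Proposition 8(i), the first series converges absolutely. On the ring with $n\ge10r$,
$$\mathbb E[Y_j^rS_r]=\sigma_r^2=\sigma^2+O(e^{-\gamma\sqrt r}). \tag{11}$$

We use a cumulant bound of Féray, Méliot and Nikeghbali [4, Chapter 9]. Let $W$ be a sum of at most $n$ random variables bounded by $1$ in absolute value. Suppose they have a dependency graph of maximum degree less than $D$. This means that two disjoint subfamilies with no edge between them are independent. Then the $k$-th cumulant of $W$ has absolute value at most $2^{k-1}k^{k-2}nD^{k-1}$. Summing the cumulant series gives, for complex $|z|\le1/(10D)$,
$$\mathbb Ee^{zW}=\exp\Big(z\,\mathbb EW+\tfrac12z^2\operatorname{Var}W+O(nD^2|z|^3)\Big). \tag{12}$$

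Write $S=S_{m_*}$. Under an admissible law, (12) applies to $S$ with $D=O(m_*)$.

### Changing the winding number by exactly one

The next lemma rules out both zero variance and periodicity. The conditioning argument in its proof is in the spirit of Dobrushin and Tirozzi [3].

**Lemma 9.** Fix $M_0$ large enough. For large $n$ and every admissible $\nu$, the variance $V=\operatorname{Var}_\nu S$ satisfies $\gamma n/m_*\le V\le Cnm_*$. For real $|\lambda|\le n^{-0.4}$ and $|\omega|\le\pi$,
$$\big|\mathbb E_\nu e^{(\lambda+\mathrm i\omega)S}\big|\le Ce^{-\gamma\omega^2n/m_*}\,\mathbb E_\nu e^{\lambda S}. \tag{13}$$

*Proof.* In this proof all phases and edges are taken at time $0$. Let $G_k$ be the event that

- $\theta_2-\theta_{-1}=\eta_{-1}+\eta_0+\eta_1$ is within $0.1$ of $\pi$ in $\mathbb T$, and
- $R_j\le|j|-2$ for all $2\le|j|\le k$.

The second condition does not involve the edges $-1,0,1$. So $G_k$ does not depend on $(\theta_0,\theta_1)$.

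*The event has probability bounded below.* Take $I=[-L,L]$ with $L$ a large constant. Under $\mathbb P_I$, the second condition with $k=\infty$ fails with probability at most $\sum_{|j|>L}Ce^{-\gamma\sqrt{|j|-2}}<1$. So this condition has positive probability under $\mathbb P$. The two conditions are independent under $\mathbb P$, and therefore $p=\mathbb P(G_\infty)>0$.

Fix $k\ge m_0+2$ with $\sum_{|j|>k}\exp(-(|j|-2)^{1/4})\le p/8$, and require $M_0\ge4k$. Then $G_k$ involves at most two blocks, so $\nu(G_k)\ge p/4$. By Proposition 8(ii), the event $G=G_{m_*+1}$ has $\nu(G)\ge p/8$. The same holds for every translate of $G$.

*On $G$, two phases can change $S$ by one.* Condition on all phases except $\theta_0,\theta_1$, and suppose that $G$ holds. By Lemma 3, every $Y_j^{m_*}$ with $j\notin\{-1,0,1\}$ is then fixed. Write $\theta_2-\theta_{-1}=\pi+y$ with $|y|\le0.1$.

Choose a sign, and suppose that $\eta_{-1}$ and $\eta_0$ are both within $0.1$ of $\pm\pi/3$. Then $\eta_1$ is within $0.3$ of $\pm\pi/3$. All three edges are good, and together they contribute $(\pm\pi+y)/2\pi$ to $S$. These two values differ by exactly one. Each has conditional probability at least $\gamma$, since the conditional density of $(\theta_0,\theta_1)$ relative to the uniform law is at least $1/16$.

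*Many independent copies.* Place $n'=\lfloor n/(20m_*)\rfloor$ translates of this construction at spacing $20m_*$. They involve disjoint sets of blocks. Except with probability $e^{-\gamma n'}$, at least $pn'/16$ of the translates of $G$ occur.

Condition on all phases except the $n'$ distinguished pairs. Then $S$ is a constant plus a sum of $n'$ independent variables, each of size $O(m_*)$. Each variable whose event $G$ occurs puts mass at least $\gamma$ on each of two points at distance one. The conditional variance formula gives $V\ge\gamma n'$. The upper bound on $V$ follows from the dependency graph.

Since $|\lambda|m_*\le1$, tilting by $e^{\lambda S}$ changes these masses by bounded factors. The tilted characteristic function of each such variable therefore has modulus at most $e^{-\gamma\omega^2}$. Multiplying these bounds gives (13) outside the exceptional event. That event contributes at most $e^{2|\lambda|n-\gamma n'}\mathbb E_\nu e^{\lambda S}$, and $|\lambda|n=o(n')$. ∎

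**Proposition 10.** Let $\nu$ be admissible, and put $a=\mathbb E_\nu S$ and $V=\operatorname{Var}_\nu S$. Uniformly in $\nu$ and in integers $q$ with $|q-a|\le Vn^{-0.4}$,
$$\nu(S=q)=\frac{1+O(n^{-1/10})}{\sqrt{2\pi V}}\,e^{-(q-a)^2/(2V)}.$$

*Proof.* Put $\lambda=(q-a)/V$. Fourier inversion gives
$$\nu(S=q)=\frac1{2\pi}\int_{-\pi}^\pi e^{-(\lambda+\mathrm i\omega)q}\,\mathbb E_\nu e^{(\lambda+\mathrm i\omega)S}\,d\omega.$$
For $|\omega|\le n^{-0.4}$, (12) shows that the integrand equals
$$\exp\Big(-\frac{(q-a)^2}{2V}-\frac{V\omega^2}2+O(n^{-1/10})\Big).$$
Since $Vn^{-0.8}\ge\gamma n^{0.15}$, this range gives the stated main term. On the remaining range, (12) and (13) bound the integrand by $C\exp(-(q-a)^2/(2V)-\gamma n^{0.15})$, which is negligible. ∎

**Proof of Theorem 1(a).** Take $\nu=\mathbb P$. Then $a=0$, and (11) gives $V=\sigma^2n+O(n^{-10})$. By Lemma 9, $V\to\infty$, so $\sigma^2>0$. By (4) and Proposition 8(i),
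$$|\mu_n(q)-\mathbb P(S=q)|\le n\,\mathbb P(R_0>m_*)\le Cn\exp(-\gamma n^{1/40}).$$
For $|q|\le n^{0.51}$ we have $q^2/n\le n^{1/50}$. This error is therefore negligible relative to the main term in Proposition 10. ∎

## 7. Large winding numbers

By symmetry we may assume $q>0$.

We begin with a general upper bound. Let $K_r=\#\{j:R_j>r\}$. The indicator of $\{R_j>r\}$ depends on $2r+2$ consecutive phases. A greedy colouring splits these indicators into $\chi=4r+3$ families, each consisting of independent variables. Hölder's inequality then gives
$$\mathbb Ee^{K_r/\chi}\le\exp\big(2n\,\mathbb P(R_0>r)/\chi\big).$$
On the basin of the $q$-twisted state, $|q-S_r|\le K_r$. So for $0<\delta<1$,
$$\mu_n(q)\le\mathbb P\big(S_r\ge(1-\delta)q\big)+\exp\Big(-\frac{\delta q-2n\,\mathbb P(R_0>r)}{4r+3}\Big). \tag{14}$$

**Proof of Theorem 1(b).** By part (a), we may assume $q\ge n^{0.51}$. Put $x=q/n\to0$. Since $nx^2\gg\log n$, it suffices to prove
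$$\log\mu_n(q)=-(1+o(1))\frac{nx^2}{2\sigma^2}.$$
Choose $M=\lfloor x^{-1/10}\rfloor$ and $r=\lfloor M^{1/3}\rfloor$. For large $n$,
$$M_0\le M\le m_*,\qquad M^2x\to0,\qquad r^2/M\to0,\qquad\exp(-r^{1/4})=o(x).$$

*Upper bound.* Fix $\delta\in(0,1)$. Apply Markov's inequality and (12) to $S_r$, with $z=(1-\delta)x/\sigma^2$. This bounds the first term in (14) by
$$\exp\Big(-\big((1-\delta)^2+o(1)\big)\frac{nx^2}{2\sigma^2}\Big).$$
The second term is at most $\exp(-\gamma\delta nx/r)$, which is negligible because $rx\to0$. Now let $\delta\to0$.

*Lower bound.* We use Cramér's tilting method (see [9]). Partition the vertices into blocks with lengths in $[M,2M]$. Let $U$ be the sum of those $Y_j^r$ whose $2r+2$ phases lie in a single block. This omits $O(nr/M)$ terms of $S_r$, so $\mathbb E(S_r-U)^2=O(nr^2/M)=o(n)$. By (11), both $\mathbb EU^2$ and $\mathbb E[S_rU]$ equal $(\sigma^2+o(1))n$. By (12), uniformly for $\lambda=O(x)$,
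$$\psi(\lambda):=\log\mathbb Ee^{\lambda U}=(1+o(1))\,\sigma^2\lambda^2n/2. \tag{15}$$

For $0\le\lambda\le2x/\sigma^2$, let $\nu_\lambda$ have density $f_\lambda=e^{\lambda U-\psi(\lambda)}$. This density factors over the blocks. If $U_b$ is the part of $U$ in block $b$, the corresponding factor is $1+\lambda U_b+O(\lambda^2M^2)$. So $\nu_\lambda$ is admissible for large $n$.

Each $Y_j^r$ involves at most two blocks. Therefore
$$\mathbb E_{\nu_\lambda}Y_j^r=\lambda\,\mathbb E[Y_j^rU]+O(\lambda^2M^2).$$
Also $|S-S_r|\le K_r$. Summing over $j$ and using Proposition 8(ii), we get, uniformly in $\lambda$,
$$\mathbb E_{\nu_\lambda}S=\lambda\,\mathbb E[S_rU]+O(nx^2M^2)+O\big(ne^{-r^{1/4}}\big)=\lambda\sigma^2n+o(q).$$
By continuity there is $\lambda=(1+o(1))x/\sigma^2$ with $\mathbb E_{\nu_\lambda}S=q$.

Let $\mathcal B$ be the basin of the $q$-twisted state. By (4), Propositions 8(ii) and 10, and Lemma 9,
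$$\nu_\lambda(\mathcal B)\ge\gamma(nm_*)^{-1/2}-n\exp(-m_*^{1/4})\ge1/n.$$
For fixed $\delta>0$, Hölder's inequality gives
$$\mu_n(q)\ge\nu_\lambda(\mathcal B)^{1+1/\delta}\big(\mathbb Ef_\lambda^{1+\delta}\big)^{-1/\delta}.$$
By (15),
$$\log\mathbb Ef_\lambda^{1+\delta}=\psi((1+\delta)\lambda)-(1+\delta)\psi(\lambda)=\big(\delta(1+\delta)+o(1)\big)\frac{nx^2}{2\sigma^2}.$$
Hence $\log\mu_n(q)\ge-(1+\delta+o(1))\,nx^2/(2\sigma^2)$. Let $\delta\to0$. ∎

**Proof of Theorem 1(c).** There is $\delta_0>0$ such that, for large $n$ and $|q|\le\delta_0n$,
$$\tfrac12e^{-q^2/(\sigma^2n)}\le\sqrt{2\pi\sigma^2n}\,\mu_n(q)\le2e^{-q^2/(4\sigma^2n)}.$$
Otherwise there would be a sequence of counterexamples with $q=o(n)$, contradicting (b). For $\delta_0n\le q\le(1/4-\varepsilon)n$, it then suffices to show that $e^{-Cn}\le\mu_n(q)\le2e^{-\gamma n}$.

For the upper bound, use (14) with $\delta=1/2$ and a fixed $r$ such that $\mathbb P(R_0>r)\le\delta_0/8$. The second term is exponentially small in $n$. So is the first, by McDiarmid's inequality.

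For the lower bound, suppose that every $\theta_j(0)$ is at distance less than $\pi\varepsilon$ from $2\pi qj/n$. Then all edges are good and $\sum_jX_j=q$. By (4), $\mu_n(q)\ge\varepsilon^n$. ∎
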